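\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Sys}{\mathfrak{S}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\vol}{{\rm vol}}
\newcommand{\sys}{\ell_1}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{point}{}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\title{Decoupling and isosystolic inequalities below $C^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\'Alvarez Paiva and Balacheff showed that the canonical metric of a projective space minimizes the systolic volume along every smooth deformation that is not formally trivial. It is now known to do so in a $C^2$ neighborhood. We prove that on complex and quaternionic projective spaces and on the Cayley plane it is a strict minimizer in a $C^{1,\alpha}$ neighborhood, for explicit exponents $\alpha<1$. On $\C P^n$, $n\geq2$, any $\alpha>5/6$ will do. Consequently the sharp inequality holds in a Gromov--Hausdorff neighborhood under any two-sided Ricci bound, and for all metrics pinched slightly below $1/4$. Our proof bounds Birkhoff's min-max value, and we show that this stronger statement is false for $\alpha<1/2$. The main tool is a decoupling inequality for a ruled cubic cone.
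\end{abstract}

\maketitle

\section{Introduction}

This paper has two aims: to show that the sharp systolic inequality near a projective space requires no control of the curvature, and to bring Fourier decoupling to bear on the question.

Throughout, $M=\K P^n$ with $\K=\C$, $\mathbb H$ or $\mathbb O$ and $n\geq2$ ($n=2$ if $\K=\mathbb O$). We put $d=\dim M$ and $l=\dim_\R\K-1$. The canonical metric $g_0$ has sectional curvatures in $[1,4]$, and its geodesics are closed of length $\pi$. The length of the shortest closed geodesic of a metric $g$ is denoted by $\sys(g)$, and its {\it systolic volume\/} is $\Sys(g)=\vol(g)/\sys(g)^d$. All metrics are smooth.

\medskip
\noindent{\bf Local systolic minimality in weak topologies.} In what sense must $g$ be close to $g_0$ in order to guarantee that $\Sys(g)\geq\Sys(g_0)$?
\medskip

\'Alvarez Paiva and Balacheff~\cite{APB} proved that $\Sys(g_s)$ has a strict local minimum at $s=0$ for every smooth volume-preserving deformation of $g_0$ that is not tangent to all orders to trivial ones. They deduced this from their study of contact forms near a Zoll form. The passage from paths to $C^3$ neighborhoods of Zoll forms was made in dimension three in~\cite{ABHS,BK}, and in all dimensions by Abbondandolo and Benedetti~\cite{AB}. Abbondandolo, Benedetti and Edtmair~\cite{ABE} then obtained $C^2$ neighborhoods, and showed that every $C^1$ neighborhood of a Zoll contact form contains counterexamples. In these results equality characterizes Zoll forms; the local rigidity of $g_0$ among Zoll metrics is due to Kiyohara~\cite{Ki}.

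A $C^2$ neighborhood of $g_0$ contains only metrics whose curvature tensor is uniformly close to that of $g_0$. The neighborhoods in our main result contain metrics with arbitrarily large curvature of both signs. Set
$$
\alpha_\C=\tfrac56,\qquad \alpha_{\mathbb H}=\tfrac89,\qquad \alpha_{\mathbb O}=\tfrac{20}{21}.
$$

\begin{theorem}\label{main}
Let $\alpha_\K<\alpha<1$. Every Riemannian metric $g$ on $\K P^n$ that is sufficiently close to $g_0$ in the $C^{1,\alpha}$ norm satisfies $\Sys(g)\geq\Sys(g_0)$. Equality holds only if $g$ is isometric to a multiple of $g_0$.
\end{theorem}

Under curvature bounds, the compactness theorems of Riemannian geometry give convergence in $C^{1,\alpha}$ for all $\alpha<1$, but not in $C^2$. They can therefore be combined with Theorem~\ref{main}.

\begin{theorem}\label{ricci}
For every $\Lambda>0$ there is $\eps>0$ such that every closed Riemannian $d$-manifold with $|{\rm Ric}|\leq\Lambda$ and at Gromov--Hausdorff distance less than $\eps$ from $(M,g_0)$ has systolic volume at least $\Sys(g_0)$. Equality holds only if it is homothetic to $(M,g_0)$.
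\end{theorem}

\begin{theorem}\label{pinched}
There is $\delta=\delta(M)<1/4$ such that every $\delta$-pinched metric $g$ on $M$ satisfies $\Sys(g)\geq\Sys(g_0)$. Equality holds only if $g$ is isometric to a multiple of $g_0$.
\end{theorem}

The short geodesic in these theorems is found by min-max. We use $H^1$ loops $c:\R/\pi\Z\to M$ and the energy $E_g(c)=\frac1\pi\int_0^\pi g(\dot c,\dot c)\,dt$.

\begin{definition}
A {\it sweepout\/} is a continuous family of loops parameterized by a closed $l$-ball, consisting of point loops over the boundary, that cannot be deformed through such families to a family of point loops. The {\it min-max value\/} $w(g)$ is the infimum over all sweepouts of $\pi\max\sqrt{E_g}$.
\end{definition}

By the theorem of Birkhoff and Lyusternik--Fet (see~\cite{Kl}), $w(g)$ is the length of a closed geodesic, so $\sys(g)\leq w(g)$. We prove Theorem~\ref{main} with $w$ in place of $\sys$. In that form it needs a positive H\"older exponent.

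\begin{theorem}\label{walls}
There are metrics on $M$ with $\vol(g)<\vol(g_0)$ and $w(g)\geq\pi$ that converge to $g_0$ in $C^{1,\alpha}$ for every $\alpha<1/2$.
\end{theorem}

Thus the critical exponent for the min-max value on $\C P^n$ lies in $[1/2,5/6]$. We do not determine it, nor do we decide whether the inequality for $\sys$ itself holds in a $C^0$ neighborhood.

The difficulty is that the geodesics of $g_0$ are saddle points of the energy. For $g=g_0+h$, the gain in length is linear in the X-ray transform $Ih$, while the unstable directions cause a quadratic loss. To beat the loss below $C^2$, one has to show that $Ih$ cannot concentrate on too few geodesics. This turns out to follow from the fact that the Jacobi fields of $g_0$ oscillate at two different speeds.

Fixing a gauge and interpolating is a standard strategy in local rigidity problems (see~\cite{CDS}). The decoupling proof follows the broad--narrow method of Bourgain and Guth~\cite{BG}, and rests on~\cite{BCT} and~\cite{BD}. Related inequalities for saddle surfaces are in~\cite{GMO}. The use of a translation-invariant model over a sequence of scales is borrowed from~\cite{PS} and~\cite{BHS}. The idea that variable curvature obstructs the concentration of geodesics goes back to Sogge~\cite{So}.

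\medskip
\noindent{\bf Plan of the paper.} Section~\ref{setup} states the quantitative form of Theorem~\ref{main} and the X-ray inequality behind it. Section~\ref{cone} contains the decoupling theorem, and Section~\ref{cancel} deduces the X-ray inequality. The main theorem is proved in Section~\ref{proof}, and Theorems~\ref{ricci}, \ref{pinched} and~\ref{walls} in Section~\ref{applications}.

\section{The X-ray transform from the group viewpoint}\label{setup}

\subsection{Basic definitions}
Write $M=G/K$, with base point $o$ and Cartan decomposition $\fg=\fk\oplus\fp$. The compact group $G$ is transitive on unit vectors. Fix a unit vector $v\in\fp$. Then $v^\perp=\fp_1\oplus\fp_2$, where the Jacobi operator equals $j^2$ on $\fp_j$ and $\dim\fp_2=l$. Both spaces are non-zero. Fix unit vectors $Y_j\in\fp_j$.

Norms on $G$ refer to the Haar probability measure, and $R_yF(x)=F(xy)$. A tensor field on $M$ is a $K$-equivariant function on $G$. The left-invariant derivatives of its components are linear combinations of components of the field and of its covariant derivatives. For a symmetric $2$-tensor $h$ we put
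$$
f_h(x)=h(x_*v,x_*v),\qquad Ih(x)=\frac1\pi\int_0^\pi f_h(xe^{tv})\,dt .
$$
Thus $Ih(x)$ is the mean of $h$ along the geodesic $xe^{tv}o$. The theorem of Michel and Tsukamoto~\cite{Mi,Ts} states that {\it $Ih=0$ if and only if $h$ is a Lie derivative of $g_0$.} In particular, $I$ is injective on divergence-free tensors.

Let $\Delta$ be the bi-invariant Laplacian of $G$. It commutes with translations, hence it acts on tensor fields and commutes with $I$ and with the divergence. A field has {\it frequency $\lambda$\/} if its $\sqrt\Delta$-spectrum lies in $[\lambda/2,2\lambda]$, and {\it frequency comparable to $\lambda$\/} if it lies in $[\lambda/4,4\lambda]$. For $\lambda=1$ both intervals are extended down to $0$. We write $h=\sum h_\lambda$, $\lambda=1,2,4,\dots$, for a smooth Littlewood--Paley decomposition. The projections are uniformly bounded on $L^1(G)$, and
\begin{equation}\label{LP}
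\|Ih_\lambda\|_1\lesssim\|Ih\|_1,\qquad \|h_\lambda\|_\infty\lesssim\lambda^{-1-\alpha}\|h\|_{C^{1,\alpha}} .
\end{equation}

\subsection{Main results}

\begin{theorem}\label{quantitative}
Let $\alpha_\K<\alpha<1$. If $g$ is sufficiently $C^{1,\alpha}$-close to $g_0$ and has the same volume, then $g$ is isometric to $g_0+h$, where $\dv h=0$ and either $h=0$ or
$$
w(g)\leq\pi-c\,\frac{\|h\|_{H^{1/2}}^2}{\|h\|_{C^{1,\alpha}}},\qquad c=c(M,\alpha)>0 .
$$
\end{theorem}

Theorem~\ref{main} follows by scaling. The analytic input is the next inequality.

\begin{theorem}\label{xray}
For every $\eps>0$, every divergence-free symmetric $2$-tensor $h$ of frequency $\lambda$ satisfies
$$
\|h\|_2^2\leq C_\eps\,\lambda^{5/6+\eps}\,\|h\|_\infty\|Ih\|_1 .
$$
\end{theorem}

\subsection{Two $L^2$ estimates}
The first says that integration along curves gains half a derivative.

\begin{lemma}\label{upper}
Let $F$ be a fixed smooth function on $G$ times a component of a tensor field $a$ of frequency comparable to $\lambda$. Let $X\in\fg$ be a unit vector whose $\fp$-component has norm at least $1/2$. If $|\phi|\leq1$ and $\phi$ is supported in an interval of length $L\leq\pi$, then
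$$
\Big\|\int\phi(t)R_{\exp tX}F\,dt\Big\|_2^2\lesssim L\lambda^{-1}\|a\|_2^2 .
$$
\end{lemma}

\begin{proof}
Cutting the interval into boundedly many pieces, we may assume that $L$ is small. For small $t$ we have $\exp tX=ke^{rv}k'$ with $k,k'\in K$ and $r\approx|t|$. Hence $\langle R_{\exp tX}F,F\rangle=\langle Sa,a\rangle$, where $S$ averages over geodesic spheres of radius $r$, using parallel transport and a matrix weight that is bounded in $C^\infty$.

After dilating the metric so that $r$ becomes $1$, these spherical means form a bounded family of Fourier integral operators of order $-(d-1)/2$ associated with local canonical graphs (see~\cite{Sobook}). Therefore $\|Sa\|_2\lesssim(1+\lambda r)^{-(d-1)/2}\|a\|_2$. Since $d\geq4$, the integral of this factor in $t$ is $O(\lambda^{-1})$. Expanding the square gives the result.
\end{proof}

For the lower bound we use the semiclassical calculus~\cite{Zw} with parameter $1/\lambda$. Let
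$$
\Omega=\big\{\xi\in\fp^*:\ |\xi|<3,\ \ \tfrac14<\xi(Y_1)<2,\ \ \tfrac34<\xi(Y_2)/\xi(Y_1)<\tfrac54\big\}.
$$

\begin{definition}
Let $\chi\geq0$ be a smooth function on $G$. Let $Q$ be a compactly microlocalized semiclassical pseudodifferential operator on symmetric $2$-tensors, with scalar non-negative principal symbol, whose range has frequency comparable to $\lambda$. The pair $(\chi,Q)$ is {\it oblique\/} if each $x\in\operatorname{supp}\chi$ pulls back into $\Omega$ all covectors at $xo$ in the microsupport of $Q$. The associated {\it test function\/} of $h$ is $F=\chi f_{Qh}$.
\end{definition}

Such operators $Q$ are uniformly bounded on $L^2$ and on $L^\infty$.

\begin{lemma}\label{lower}
There are finitely many oblique pairs such that, for all large $\lambda$, the test functions $F_i$ of any divergence-free $h$ of frequency $\lambda$ satisfy
$$
\re\sum_i\langle Ih,F_i\rangle\gtrsim\lambda^{-1}\|h\|_2^2 .
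$$
\end{lemma}

\begin{proof}
Consider one oblique pair, and write
$$
\pi\langle Ih,F\rangle=\int_{-\pi/2}^{\pi/2}\langle R_{\exp tv}f_h,F\rangle\,dt .
$$
Put $Z=[v,Y_1]\in\fk$. Every power of the vector field $\Ad(e^{tv})Z=\cos t\,Z-\sin t\,Y_1$, applied to $R_{\exp tv}f_h$, has norm $O(\|h\|_2)$. For $t$ bounded away from $0$, the symbol of this field does not vanish on the semiclassical wavefront set of $F$, because there $\xi(Z)=0$ and $\xi(Y_1)>1/4$. These values of $t$ therefore contribute $O(\lambda^{-\infty})\|h\|_2^2$.

The contribution of small $t$, with a smooth cutoff, is $\langle\mathcal Nh,Qh\rangle$, where $\mathcal N$ is the normal operator of a weighted X-ray transform over short geodesics. It is a classical pseudodifferential operator of order $-1$ (see~\cite{FSU}). Up to a positive constant, its principal symbol at $\xi$ is the quadratic form
$$
a\longmapsto|\xi|^{-1}\int_{\{e\in\ker\xi,\ |e|=1\}}\bar\chi(e)\,|a(e,e)|^2\,de ,
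$$
where $\bar\chi$ is the push-forward of $\chi$ by $x\mapsto x_*v$.

Given a covector $\xi_0$ with $1/2\leq|\xi_0|\leq2$, choose $x_0\in G$ that pulls it back to $|\xi_0|(Y_1+Y_2)/\sqrt2$. Take $\chi$ and the symbol of $Q$ positive at $x_0$ and $\xi_0$, with small supports. Following $Q$ by a spectral cutoff, we get an oblique pair. For $\xi$ near $\xi_0$, the function $\bar\chi$ is positive on an open subset of the unit sphere of $\ker\xi$. The form above then vanishes only if $a$ vanishes on $\ker\xi$. If moreover $a(\xi^\sharp,\cdot)=0$, then $a=0$.

By compactness, finitely many such pairs make the principal symbol of $\lambda\sum Q_i^*\mathcal N_i+\lambda^{-2}\dv^*\dv$ positive definite near $\{1/2\leq|\xi|\leq2\}$. G\aa rding's inequality finishes the proof.
\end{proof}

Since $\|F_i\|_\infty\lesssim\|h\|_\infty$, this lemma already gives Theorem~\ref{xray} with exponent $1$. The next two sections lower the exponent.

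\section{Decoupling for a ruled cone}\label{cone}

From now on $p=8/3$. The {\it spectrum\/} of a function on $\C^2=\R^4$ is the support of its Fourier transform. Define
$$
\Gamma(t,\sigma)=(e^{it},\sigma e^{2it}),\qquad
\mathcal C(B)=\{\xi\,\Gamma(t,\sigma):\tfrac14\leq\xi\leq2,\ (t,\sigma)\in B\}.
$$

\begin{theorem}\label{decoupling}
Let $\delta\leq L$ be small powers of $2$, and let
$$
\mathcal E=\{\zeta\in\C^2:|\re\zeta|\leq\delta^3/L,\ |\im\zeta|\leq\delta^3\}.
$$
Divide $[-L,L]$ into intervals $J$ of length $\delta$. If $u_J\in L^p$ has spectrum in $\mathcal C(10J\times[\frac34,\frac54])+\mathcal E$, then for every $\eps>0$
$$
\Big\|\sum_Ju_J\Big\|_p^p\leq C_\eps\,\delta^{-\eps}(L/\delta)^{1/3}\sum_J\|u_J\|_p^p .
$$
\end{theorem}

The exponent $1/3$ expresses square-root cancellation. If the two speeds were equal, the cone would be a doubly ruled quadric, and the trivial exponent $2/3$ could not be improved.

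We use two known theorems. In both, the constants are uniform over families of surfaces with uniform smoothness and non-degeneracy bounds.

\smallskip
\noindent{\it Multilinear restriction\/}~\cite{BCT}. Let $S_1,\dots,S_4\subset\R^4$ be compact hypersurfaces such that any four unit normals, one to each, have determinant bounded away from zero. If $f_i$ has spectrum within $O(1/R)$ of $S_i$, then for every cube $\mathcal Q$ of side $R$
\begin{equation}\label{BCT}
\int_{\mathcal Q}\prod_i|f_i|^{2/3}\lesssim R^{\eps-4/3}\prod_i\|f_i\|_2^{2/3}.
\end{equation}

\noindent{\it Cone decoupling\/} (\cite{BD}, extended to general cones as in~\cite{PS}). Consider a truncated cone in $\R^3$ over a curve of non-vanishing curvature. Let the $f_\tau$ have spectra within $O(N^{-2})$ of it, in $O(N)$ boundedly overlapping sectors of aperture $O(1/N)$. Since $p\leq6$, the $\ell^2$ decoupling theorem and H\"older's inequality give
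\begin{equation}\label{BD}
\Big\|\sum f_\tau\Big\|_p^p\lesssim N^{1/3+\eps}\sum\|f_\tau\|_p^p .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{decoupling}]
{\it Boxes.} A {\it box\/} is a product of dyadic subintervals of the sides of $B_0=[-L,L]\times[\frac12,\frac32]$, of length $a\geq\delta$ in $t$ and height $b\geq a^2$ in $\sigma$, with $b$ a power of $4$. Let $t_J$ be the center of $J$. On the spectrum of $u_J$,
$$
\sigma_J(\zeta):=\re(\zeta_2e^{-2it_J})/\re(\zeta_1e^{-it_J})=\sigma+O(\delta^2).
$$
Let $u_{J\times S}$ be the Fourier restriction of $u_J$ to $\{\sigma_J\in S\}$. For a box $B=B'\times S$ put $u_B=\sum_{J\subset B'}u_{J\times S}$. Let $\Sigma(B)$ be the sum of $\|u_{J\times S'}\|_p^p$ over all boxes $J\times S'\subset B$ of length $\delta$ and of any height.

Each of these Fourier restrictions is a difference of two half-space multipliers, so it is bounded on $L^q$ for $1<q<\infty$. Interpolating between Plancherel's identity and a large $q$, and summing over the $O(|\log\delta|)$ heights, we obtain $\Sigma(B_0)\lesssim\delta^{-\eps}\sum_J\|u_J\|_p^p$. It therefore suffices to prove, by induction on the area of $B$, that
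\begin{equation}\label{induction}
\|u_B\|_p^p\leq A\,R^\eps(a/\delta)^{1/3}\,\Sigma(B),\qquad R:=ab/\delta^3\geq1 .
\end{equation}
We shall choose powers of four $N_1\ll N$, and then $A$, depending only on $\eps$. If $a<N\delta$, the triangle inequality gives~\eqref{induction}. Assume $a\geq N\delta$, so that $R\geq N^3$.

\smallskip
{\it Rescaling.} Let $(t_0,\sigma_0)$ be the center of $B$. Let $T$ be the rotation $\zeta\mapsto(e^{-it_0}\zeta_1,e^{-2it_0}\zeta_2)$ followed by the map
$$
\zeta\longmapsto\Big(\re\zeta_1,\ \frac{\im\zeta_1}a,\ \frac{\re(\zeta_2-\sigma_0\zeta_1)}b,\ \frac{\im(\zeta_2-2\sigma_0\zeta_1)}{ab}\Big).
$$
Since $|t_0|,a\lesssim L$, the set $T\mathcal E$ has diameter $O(1/R)$. Since $a^2\leq b$, the map $\Phi(x,y)=T\Gamma(t_0+ax,\sigma_0+by)$ is bounded with all its derivatives for $|x|,|y|\leq1$. Using $\det T=(ab)^{-2}$ and $\Gamma_{tt}=-\Gamma-3\sigma\Gamma_\sigma$, we find
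\begin{equation}\label{frame}
\det(\Phi,\Phi_x,\Phi_y,\Phi_{xy})=2,\qquad\Phi_{yy}=0,\qquad\Phi_{xx}\in\operatorname{span}(\Phi,\Phi_y).
\end{equation}
For two points $(t,\sigma)$ and $(t',\sigma')$ we also have
\begin{align}
|\det(\Phi,\Phi_y,\Phi',\Phi_y')|&\approx a^{-2}(t-t')^2,\label{det1}\\
|\det(\Phi,\Phi_x,\Phi',\Phi_x')|&\approx b^{-2}\big((\sigma-\sigma')^2+(t-t')^4\big).\label{det2}
\end{align}
Indeed, the first quantity is $a^{-2}|\sin(t-t')\sin2(t-t')|$. For the second, $\operatorname{span}(\Gamma,\Gamma_t)$ is the graph of the real-linear map $z\mapsto\frac\sigma2(3e^{it}z-e^{3it}\bar z)$. The difference of two such maps has determinant
$$
2(\sigma-\sigma')^2+8\sigma\sigma's^4(3-2s^2),\qquad s=\sin\tfrac{t-t'}2 .
$$

We now change variables so that all spectra are transformed by $T$. Divide $B$ into $N^2$ boxes $\tau$ of size $(a/N)\times(b/N)$, and physical space into cubes $\mathcal Q$ of side $N^2$. Call $\tau$ {\it significant\/} for $\mathcal Q$ if $\|u_\tau\|_{L^p(\mathcal Q)}\geq N^{-3}\|u_B\|_{L^p(\mathcal Q)}$. Any sum of non-significant terms has norm at most $N^{-1}\|u_B\|_{L^p(\mathcal Q)}$, and can be absorbed.

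Let $n_\tau$ be the unit normal to the rescaled cone at the center of $\tau$, and let $C_0$ be a large absolute constant. Call $\mathcal Q$ {\it narrow\/} if some unit vector $e$ satisfies $|\langle n_\tau,e\rangle|\leq C_0/N$ for all significant $\tau$, and {\it broad\/} otherwise.

\smallskip
{\it Broad cubes.} Choose significant $\tau_1,\dots,\tau_4$ maximizing $|\det(n_{\tau_i})|$. Every significant normal is a combination of these four with coefficients in $[-1,1]$. Hence $\max_i|\langle n_{\tau_i},e\rangle|\geq C_0/4N$ for every unit vector $e$, and the four pieces of the cone are transverse, with a bound depending on $N$.

A function with bounded spectrum satisfies the Plancherel--P\'olya inequality $|f(z)|^{2/3}\lesssim\int|f(z+z')|^{2/3}\,d\mu(z')$, where $d\mu=(1+|z'|)^{-10}dz'$. Thus
$$
\int_{\mathcal Q}|u_B|^p\leq C(N)\iint_{\mathcal Q}\prod_i|u_{\tau_i}(z+z_i)|^{2/3}\,dz\,d\mu^{\otimes4}(z_1,\dots,z_4).
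$$
Fix a transverse quadruple and the $z_i$. On each cube of side $R$, apply~\eqref{BCT} to $f_i=\varphi\,u_{\tau_i}(\cdot+z_i)$, where $\varphi$ is a Schwartz function adapted to that cube with spectrum in the ball of radius $1/R$. Because $1/R\leq\delta/a$, the summands $u_{J\times S}$ of $u_{\tau_i}$ still have boundedly overlapping spectra after multiplication by $\varphi$. Orthogonality and H\"older's inequality give
$$
\|f_i\|_2^p\lesssim(R^4a/\delta)^{1/3}\sum_J\int|u_{J\times S}(z+z_i)|^p\,|\varphi(z)|^2\,dz .
$$
Summing over the cubes of side $R$ and over the quadruples, we see that the broad cubes contribute at most $C(N)R^\eps(a/\delta)^{1/3}\Sigma(B)$ to $\|u_B\|_p^p$.

\smallskip
{\it Narrow cubes.} At the center of each significant $\tau$ write
$$
e=e_0\Phi+e_1\Phi_x+e_2\Phi_y+e_3\Phi_{xy},\qquad e_3=O(1/N).
$$
If $|e_1|\leq N_1^{-2}$, then $e$ is within $O(N_1^{-2})$ of $\operatorname{span}(\Phi,\Phi_y)$. For two such centers the determinant~\eqref{det1} is $O(N_1^{-2})$. So all these $\tau$ lie in $O(1)$ boxes of size $(a/N_1)\times b$. In the same way, \eqref{det2} shows that those with $|e_2|\leq N_1^{-2}$ lie in $O(1)$ boxes of size $\min(a,\sqrt{b/N_1})\times(b/N_1)$.

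Boxes of these two kinds intersect in boxes of size $(a/N_1)\times(b/N_1)$. Call {\it exceptional\/} all sub-boxes of $B$ of these three sizes. By inclusion and exclusion, the sum of all $u_\tau$ in the boxes just found is a signed sum of $O(1)$ functions $u_{B'}$ with $B'$ exceptional.

The remaining significant $\tau$ have $|e_1|,|e_2|>N_1^{-2}$. In this paragraph constants may depend on $N_1$. Group these $\tau$ into boundedly many small patches. On a patch the cone is the zero set of a submersion $H$ that is homogeneous of degree one. By~\eqref{frame}, the Hessian of $H$ has rank two on the tangent space, where it is proportional to $e_1e_2$. Hence $|\partial_e^2H|\gtrsim1$ once $N$ is large. Let $H^\flat$, defined locally on $\R^4/\R e$, be the critical value of $H$ along segments parallel to $e$. It is again a homogeneous submersion. Its Hessian is the Schur complement of $\partial_e^2H$ in that of $H$, so it has rank one on the tangent planes of $\{H^\flat=0\}$. This set is therefore a cone in $\R^3$ with curvature bounded away from zero, and it is the diffeomorphic image of $\{H=\partial_eH=0\}$.

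Multiply each $u_\tau$ by a Schwartz function $\varphi_{\mathcal Q}$ adapted to $\mathcal Q$, with spectrum in the ball of radius $N^{-2}$. On the spectrum of the product we have $H=O(N^{-2})$ and $\partial_eH=O(N^{-1})$, whence $H^\flat=O(N^{-2})$. The projections of these spectra along $e$ lie in boundedly overlapping sectors of aperture $O(1/N)$. We may thus apply~\eqref{BD} on each hyperplane orthogonal to $e$. Altogether,
$$
\int_{\mathcal Q}|u_B|^p\leq C\sum_{B'\text{ exceptional}}\int_{\mathcal Q}|u_{B'}|^p+C(N_1)N^{1/3+\eps}\sum_\tau\|\varphi_{\mathcal Q}u_\tau\|_p^p ,
$$
with $C$ absolute.

\smallskip
{\it Closing the induction.} Sum over $\mathcal Q$ and apply~\eqref{induction} to the smaller boxes. The number $R$ drops by a factor of at least $N_1$ for exceptional boxes and by $N^2$ for the $\tau$, and $\Sigma$ is superadditive. We get~\eqref{induction} for $B$ with the constant
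$$
\big(CN_1^{-\eps}+C(N_1)N^{-\eps}\big)A+C(N).
$$
This is at most $A$ if $N_1$, $N$ and $A$ are chosen large, in that order.
\end{proof}

\section{Cancellation along geodesics}\label{cancel}

Let $F$ be the test function of a tensor $h$ of large frequency $\lambda$ for a fixed oblique pair. For $\phi\in C_c^\infty(-1,1)$ put
$$
A_L^\phi F=\int\phi(s/L)\,R_{\exp sv}F\,ds .
$$

\begin{lemma}\label{step}
Fix a small $\eps>0$. Let $\delta$ and $L$ be powers of $2$ with $\lambda^{-1/3+2\eps}\leq\delta\leq L\leq\lambda^{-\eps}$ and $L/\delta\approx\lambda^\eps$. If $\phi$ ranges over a set that is bounded in $C^\infty$, there is $\phi'\in C_c^\infty(-1,1)$ in another such set with
$$
\|A_L^\phi F\|_p\lesssim\lambda^{\eps^2}(L/\delta)^{1/2}\|A_\delta^{\phi'}F\|_p+\lambda^{-10}\|h\|_2 .
$$
\end{lemma}

\begin{proof}
Set $\rho=\lambda^{\eps-1}\delta^{-3}$. The hypotheses give
\begin{equation}\label{scales}
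\rho\leq\lambda^{-5\eps},\qquad\lambda L^3\rho^2\lesssim\lambda^{-\eps},\qquad L\rho^2\lesssim\lambda^{-\eps}\delta .
\end{equation}
Let $\omega\neq0$ be a smooth bump function adapted to
$$
\mathcal B=\{z\in\C^2:|\re z|\leq L\rho,\ |\im z|\leq\rho\}.
$$

Use the Fermi coordinates $(t,y)\mapsto e^{tv}e^yo$, with $y\in v^\perp$. For $z\in\mathcal B$ consider the Jacobi field
$$
y_z(t)=\re(z_1e^{-it})\,Y_1+\re(z_2e^{-2it})\,Y_2 .
$$
Let $c_z$ be the geodesic which, as a graph over the $t$-axis, has the same value and slope at $t=0$ as $y_z$. Let $s$ be its arc length from that point. Then $c_z(s)=m(z)e^{sv}o$ for a smooth map $m$ into $G$ with $m(0)=1$.

For $|t|\leq2L$, the geodesic $c_z$ is given by
\begin{equation}\label{paraxial}
y=y_z(t)+O(L^3\rho^2),\qquad s=t+O(L\rho^2).
\end{equation}
The same bounds hold for the derivatives of the errors with respect to $\re z/(L\rho)$ and $\im z/\rho$. To see this, dilate the coordinates by $1/L$. The metric becomes Euclidean up to $L^2$ times a tensor bounded in $C^\infty$. A geodesic graph is then an affine function plus $L^2$ times a smooth function of $t$ and of the initial data, and the initial data are $O(\rho)$. The part that is linear in the data is the Jacobi field, which gives the first estimate. The second holds because $ds/dt=1+O(|y|^2+|y'|^2)$.

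By a partition of unity write $\phi(s/L)=\sum_J\phi_J((s-t_J)/\delta)$, with the $\phi_J\in C_c^\infty(-1,1)$ uniformly bounded in $C^\infty$. For fixed $x\in G$ set
$$
u_J(z)=\omega(z)\int\phi_J\Big(\frac{s-t_J}\delta\Big)F\big(x\,m(z)e^{sv}\big)\,ds .
$$
These functions vanish unless $x$ is within $O(\lambda^{-\eps})$ of $\operatorname{supp}\chi$. In that case, change the variable of integration from $s$ to $t$. Cut off the components of $x^*Qh$ to a small fixed neighborhood of $o$, and expand them as Fourier integrals in $y$ for each $t$. By obliqueness, up to an error $O(\lambda^{-\infty})\|h\|_2$, only frequencies $\lambda\xi$ with $\xi\in\Omega$ occur.

By~\eqref{scales} and~\eqref{paraxial}, $u_J$ is then a superposition, over $t\in10J$ and $\xi\in\Omega$, of the plane waves
$$
e^{i\lambda\xi(y_z(t))}=\exp\big(i\lambda\langle(\xi(Y_1)e^{it},\xi(Y_2)e^{2it}),z\rangle\big),
$$
each multiplied by a bump function adapted to $\mathcal B$. The Fourier transform of such a bump is negligible outside the $\lambda^\eps$-dilate of the dual box of $\mathcal B$. By the choice of $\rho$, this dilate is $\lambda\mathcal E$.

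So, up to errors $O(\lambda^{-\infty})\|h\|_2$ in $L^p$ and a dilation by $\lambda$, Theorem~\ref{decoupling} applies to the $u_J$. We use it with $\eps^2$ in place of $\eps$ and integrate over $x\in G$. Right invariance of the Haar measure gives
$$
\int_G\Big\|\sum_Ju_J\Big\|_p^p\,dx=\|\omega\|_p^p\,\|A_L^\phi F\|_p^p,\qquad
\int_G\|u_J\|_p^p\,dx=\|\omega\|_p^p\,\|A_\delta^{\phi_J}F\|_p^p .
$$
There are $2L/\delta$ intervals and $(1+\frac13)/p=\frac12$. Take for $\phi'$ the $\phi_J$ that gives the largest term.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{xray}]
For bounded $\lambda$ the tensors form a finite-dimensional space on which $I$ is injective, and there is nothing to prove. Let $\lambda$ be large and put $\mathcal M=\lambda^{-1}\|h\|_2^2$. By Lemma~\ref{lower}, one of the test functions satisfies $|\langle Ih,F\rangle|\gtrsim\mathcal M$.

Take $\phi$ with integral $1$ and $L_0\approx\lambda^{-\eps}$. Since $Ih$ is invariant under $R_{\exp sv}$,
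$$
\mathcal M\lesssim L_0^{-1}|\langle Ih,A_{L_0}^\phi F\rangle|\leq L_0^{-1}\|Ih\|_{8/5}\,\|A_{L_0}^\phi F\|_{8/3}.
$$
By H\"older's inequality and Lemma~\ref{upper},
$$
\|Ih\|_{8/5}\leq\|Ih\|_1^{1/4}\|Ih\|_2^{3/4}\lesssim\|Ih\|_1^{1/4}\mathcal M^{3/8}.
$$
Apply Lemma~\ref{step} at most $1/\eps$ times, until the length is $L=\lambda^{-1/3+O(\eps)}$. At that length use $\|A_L^{\phi'}F\|_\infty\lesssim L\|h\|_\infty$ and, from Lemma~\ref{upper}, $\|A_L^{\phi'}F\|_2^2\lesssim L\mathcal M$. This yields
$$
\|A_{L_0}^\phi F\|_{8/3}\lesssim\lambda^{O(\eps)}L^{-1/2}\,(L\|h\|_\infty)^{1/4}(L\mathcal M)^{3/8},
$$
the error terms being smaller than the right-hand side. Combining the three estimates, we get $\mathcal M\lesssim\lambda^{O(\eps)}L^{1/2}\|h\|_\infty\|Ih\|_1$. As $L^{1/2}=\lambda^{-1/6+O(\eps)}$, this is the theorem.
\end{proof}

\section{Proof of the main theorem}\label{proof}

We prove Theorem~\ref{quantitative} in five steps. Put $l'=\max(l,2)$. Then $\alpha_\K=1-1/(3l')$, and the hypothesis on $\alpha$ reads
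\begin{equation}\label{exponent}
l'(1-\alpha)/2<1/6 .
\end{equation}

\begin{point}
The metric $g$ is isometric to $g_0+h$, with $\dv h=0$ and $\eta:=\|h\|_{C^{1,\alpha}}\lesssim\|g-g_0\|_{C^{1,\alpha}}$.
\end{point}

For a small vector field $X$ let $\psi_X=\exp X$. The map $(X,g)\mapsto\dv_{\psi_X^*g_0}g$ is smooth from $C^{2,\alpha}\times C^{1,\alpha}$ to $C^{0,\alpha}$. Its derivative in $X$ at $(0,g_0)$ is $X\mapsto-\dv\mathcal L_Xg_0$, which is elliptic and self-adjoint, with the Killing fields as kernel. The implicit function theorem gives $X$, with $\|X\|_{C^{2,\alpha}}\lesssim\|g-g_0\|_{C^{1,\alpha}}$, such that $\dv_{\psi_X^*g_0}g$ is dual to a Killing field of $g_0$.

Being a divergence, this $1$-form is $L^2$-orthogonal to the Killing fields of $\psi_X^*g_0$. Those are close to the Killing fields of $g_0$, so the form vanishes. By elliptic regularity $X$ is smooth, and we take $h=(\psi_X)_*g-g_0$.

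\begin{point}
Let $u=Ih$. Then $\|h\|_{H^{1/2}}^2\lesssim\eta\|u\|_1$ and $|\int_Gu|\lesssim\eta\|u\|_1$.
\end{point}

Theorem~\ref{xray} and~\eqref{LP} give
\begin{equation}\label{pieces}
\lambda\|h_\lambda\|_2^2\lesssim\lambda^{5/6-\alpha+\eps}\,\eta\,\|u\|_1 .
\end{equation}
Summing over $\lambda$ gives the first claim. The mean of $u$ is $1/d$ times the mean of $\operatorname{tr}h$, and this is $O(\|h\|_2^2)$ because $g_0+h$ and $g_0$ have the same volume.

\begin{point}
For $s\in\fp_2$ and $x\in G$ define
\begin{gather*}
U(x,s)=\frac1\pi\int_0^\pi f_h(xe^{tv}e^s)\,dt,\\
D(x)=\max_{|s|\leq\pi/4}\big(U(x,s)-U(x,0)-\tfrac12|s|^2\big)\geq0 .
\end{gather*}
Then $w(g)^2\leq\pi^2(1+u(x)+D(x))$ for every $x$.
\end{point}

The loops $c_s(t)=xe^{tv}e^so$, $|s|\leq\pi/4$, are the circles parallel to $c_0$ in the projective line containing $c_0$. This line is a round sphere $S^{l+1}$ of radius $1/2$. The circles cover it with degree one, and it is non-zero in homology, so they form a sweepout. The velocity of $c_s$ is $\cos(2|s|)\,(xe^{tv}e^s)_*v$. Since $|U|\leq1/2$,
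$$
E_{g_0+h}(c_s)=\cos^2(2|s|)\,(1+U(x,s))\leq1+U(x,s)-\tfrac12|s|^2 .
$$

\begin{point}
We have $\int_GD\lesssim\eta\|u\|_1$.
\end{point}

Let $U_\lambda$ correspond to $h_\lambda$, and choose $c_\lambda=c\lambda^{-\eps}$ with sum $1/2$. Then $D\leq\sum D_\lambda$, where
$$
D_\lambda=\max_s\big(|U_\lambda(\cdot,s)-U_\lambda(\cdot,0)|-c_\lambda|s|^2\big).
$$
By~\eqref{LP}, only $|s|\leq r_\lambda:=C\sqrt\eta\,\lambda^{-(1+\alpha-\eps)/2}$ can contribute. Hence
$$
D_\lambda\leq c_\lambda^{-1}\sup_{0<|s|\leq r_\lambda}|U_\lambda(\cdot,s)-U_\lambda(\cdot,0)|^2/|s|^2 .
$$
For small $s$, apply Lemma~\ref{upper} with $X=\Ad(e^{-s})v$ to $h_\lambda$ and its covariant derivatives. It gives
$$
\|\partial_s^\nu U_\lambda(\cdot,s)\|_2^2\lesssim\lambda^{2|\nu|-1}\|h_\lambda\|_2^2
$$
for each multi-index $\nu$.

Cover the ball of radius $r_\lambda$ by cubes of side $1/(100\lambda)$ centered at $j/(100\lambda)$, with $j\in\Z^l$ and $|j|\lesssim\lambda^{(1-\alpha+\eps)/2}$. By Sobolev's inequality, the supremum of $|U_\lambda|^2+\lambda^{-2}|\partial_sU_\lambda|^2$ over one cube has integral $O(\lambda^{-1}\|h_\lambda\|_2^2)$ over $G$. We use the derivative on the central cube and the function on the others. Since $l\in\{1,3,7\}$, we get
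$$
\int_GD_\lambda\lesssim\lambda^{1+\eps}\|h_\lambda\|_2^2\sum_j(1+|j|)^{-2}
\lesssim\lambda^{1+(l'-2)(1-\alpha)/2+4\eps}\|h_\lambda\|_2^2 .
$$
By~\eqref{pieces} this is at most $C\lambda^{l'(1-\alpha)/2-1/6+5\eps}\eta\|u\|_1$. For small $\eps$ the exponent is negative by~\eqref{exponent}, and we can sum over $\lambda$.

\begin{point}
Conclusion.
\end{point}

By {\bf 2}, the negative part of $u$ has integral at least $(\frac12-C\eta)\|u\|_1$. By {\bf 4}, if $\eta$ is small, the negative part of $u+D$ has integral at least $\frac14\|u\|_1$. So $u(x)+D(x)\leq-\frac14\|u\|_1$ for some $x$. Point {\bf 3} gives $w(g)^2\leq\pi^2(1-\frac14\|u\|_1)$, and the first inequality in {\bf 2} completes the proof. \qed

\begin{remark}
On $\R P^n$ no decoupling is needed, and any $\alpha>0$ works. The geodesics are non-contractible, so $\sys(g)^2\leq\pi^2(1+\min u)$ and the term $D$ is absent. Lemma~\ref{lower} holds with $Y_2$ omitted and gives $\|h\|_2^2\lesssim\eta\|u\|_1$, which suffices for the last step.
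\end{remark}

\section{Applications to Riemannian geometry}\label{applications}

\subsection{Curvature bounds}

\begin{proof}[Proof of Theorem~\ref{ricci}]
Suppose that closed $d$-manifolds with $|{\rm Ric}|\leq\Lambda$ converge in the Gromov--Hausdorff sense to a smooth closed $d$-manifold. By the theorems of Anderson and Colding (see~\cite{An} and~\cite[\S7]{CC}), they are eventually diffeomorphic to the limit, and a subsequence converges in $C^{1,\alpha}$, for any given $\alpha<1$, after pulling back by diffeomorphisms. A sequence of counterexamples would thus contradict Theorem~\ref{main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{pinched}]
The manifold $M$ is simply connected, even-dimensional and not a sphere. Berger~\cite{Be} proved that metrics on such a manifold with sectional curvatures in $[4\delta_i,4]$, $\delta_i\to1/4$, subconverge in the Gromov--Hausdorff sense to a rank-one symmetric space (see also~\cite{PT}). The limit is homeomorphic to $M$, so it is $(M,g_0)$. Now apply Theorem~\ref{ricci} to a sequence of counterexamples.
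\end{proof}

\subsection{The min-max value below $C^{1,1/2}$}
We shall build thin walls that every sweepout has to cross and that cost almost no volume.

The prime closed geodesics of $g_0$ form a non-degenerate critical manifold of $E_0:=E_{g_0}$ at level $1$, and this is the only critical value in $(0,4)$. A nearby loop is uniquely $c=\exp_\gamma Y$, where $\gamma$ is such a geodesic and $Y$ is $L^2$-orthogonal to the periodic Jacobi fields. Write $Y=Y_++Y_-$ according to the sign of the Hessian; $Y_-$ is a parallel normal field. With $H^1$ norms,
\begin{equation}\label{morse}
E_0(c)\geq1+C^{-1}\|Y_+\|^2-C\|Y_-\|^2 .
\end{equation}
For $q\in M$ let $d_q$ be the $g_0$-distance to $q$, and let $m_q(c)=\min d_q\circ c$. Fix a small $r>0$, so that spheres of radius at most $4r$ are strictly convex.

\begin{lemma}\label{net}
Given $c_1>0$, there are a finite set $P\subset M$ and $\tau>0$ with the following property for all large $\lambda$. If $\gamma'$ is a closed geodesic, and $c=\exp_\gamma Y$ has $\|Y\|\leq1/\lambda$ and $\|Y_-\|\geq c_1/\lambda$, then some $q\in P$ satisfies
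$$
m_q(\gamma')\in[r,2r],\qquad|m_q(c)-m_q(\gamma')|\geq3\tau/\lambda .
$$
\end{lemma}

\begin{proof}
Let $\theta$ be the Hausdorff distance between $\gamma$ and $\gamma'$. If $\theta$ is small, then up to parameterization $\gamma'=\exp_\gamma(J+O(\theta^2))$, where $J$ is a normal Jacobi field of size $\approx\theta$. Let $q$ be at distance about $3r/2$ from $\gamma$, with foot point $\gamma(t)$, and let $\nu=\nabla d_q(\gamma(t))$. The minimum of $d_q\circ\gamma$ is non-degenerate and $H^1\subset C^{1/2}$, so
$$
m_q(c)-m_q(\gamma')=\langle\nu,Y(t)-J(t)\rangle+O(\theta^2)+o(1/\lambda).
$$
The normal part of $Y-J$ has $H^1$ norm $O(\theta+1/\lambda)$. Pairing it with $Y_-$ and with $J$ shows that its $L^2$ norm is $\gtrsim\theta+1/\lambda$. Hence the main term has absolute value $\gtrsim\theta+1/\lambda$ for all $(t,\nu)$ in some ball of fixed radius. If $\theta$ is below a constant $\theta_0$, any sufficiently fine net $P$ works.

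If $\theta\geq\theta_0$, the tubes of radius $3r/2$ about $\gamma$ and $\gamma'$ are different. By compactness, $|m_q(\gamma)-m_q(\gamma')|$ is bounded below at some point $q$ of the boundary of the second tube. Since $m_q$ is $1$-Lipschitz in $q$, a fine net works again.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{walls}]
By~\eqref{morse} there is $c_1>0$ such that $\|Y\|=1/\lambda$ and $E_0(c)\leq1+c_1\lambda^{-2}$ imply $\|Y_-\|\geq c_1/\lambda$. Take $P$ and $\tau$ from Lemma~\ref{net}, and then a small $\eta>0$.

Using a Fej\'er kernel, choose a trigonometric polynomial $W$ of period $\tau$ and mean zero, with $W\geq-\eta$ and $\max W\geq1/\eta$. By Fresnel's formula there is a real trigonometric polynomial $V$ of mean zero with $\int_\R V(y+t^2)\,dt=W(y)$. Let $\chi\geq0$ be smooth, supported in $(0,3r)$ and equal to $1$ near $[r,2r]$. Put
$$
g=(1+\varphi)g_0,\qquad\varphi=\lambda^{-3/2}\sum_{q\in P}\chi(d_q)V(\lambda d_q)-\eta\lambda^{-2}.
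$$
Then $\|\varphi\|_{C^{1,\alpha}}=O(\lambda^{\alpha-1/2})$. The oscillating terms have integral $O(\lambda^{-\infty})$ and $\varphi^2=O(\lambda^{-3})$, so $\vol(g)<\vol(g_0)$ for large $\lambda$.

For $c=\exp_\gamma Y$, the oscillating part of $\int\varphi(c)\,dt$ is a finite sum of integrals whose phases are non-zero multiples of $\lambda d_q\circ\gamma$ and whose amplitudes have $H^1$ norm $O(1+\lambda\|Y\|)$. Each phase has at most one critical point on the support, and it is non-degenerate. Replacing $|\dot c|^2$ by $1$ costs $O(\lambda^{-3/2}\|Y\|)$. Van der Corput's lemma therefore gives
\begin{equation}\label{crude}
|E_g(c)-E_0(c)|\leq C_W\lambda^{-2}(1+\lambda\|Y\|).
\end{equation}
When $\lambda\|Y\|$ is bounded, the amplitudes have uniformly small variation on short intervals, and stationary phase gives
\begin{equation}\label{fine}
\lambda^2\big(E_g(c)-E_0(c)\big)=\sum_{q\in P}\kappa_q\,\chi(m_q(c))\,W(\lambda m_q(c))-\eta+o(1).
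\end{equation}
Here the $\kappa_q$ lie between two positive constants. The right-hand side is at least $-C\eta$, with $C$ independent of $W$.

Suppose that some sweepout has $E_g\leq1$, and hence $E_0\leq1+o(1)$. It must meet the stable manifold of the closed geodesics for the negative gradient flow of $E_0$, since otherwise the flow would take it below level $1$ and contract it. At a loop $c^0=\exp_{\gamma'}Y^0$ of the intersection, $Y^0$ is small and $E_0(c^0)-1\gtrsim\|Y^0\|^2$. Then~\eqref{crude} shows that $\lambda\|Y^0\|$ is bounded, and~\eqref{fine} improves this to $\lambda\|Y^0\|\leq C\sqrt\eta$.

Follow a path in the sweepout from $c^0$ towards a point loop, and stop at the first loop $c^1$ with $\|Y\|=1/\lambda$. By~\eqref{fine}, $E_0(c^1)\leq1+C\eta\lambda^{-2}$. For small $\eta$, Lemma~\ref{net} therefore applies to $c^1$ and $\gamma'$ and provides a point $q\in P$.

Along the path, $\lambda m_q$ starts within $\tau$ of $\lambda m_q(\gamma')$ and ends at distance at least $3\tau$ from it. So it runs through a full period of $W$ while $\chi(m_q)=1$. At a loop where $W(\lambda m_q)$ is maximal, \eqref{morse} and~\eqref{fine} give $\lambda^2(E_g-1)\geq(C\eta)^{-1}-C$. This is positive for small $\eta$, a contradiction. Hence $w(g)\geq\pi$ for all large $\lambda$.
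\end{proof}

\end{document}
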